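\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Boundary-preserving maps of the punctured M\"obius band:\\
a short proof of the Brown--Kelly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a M\"obius band from which an open disc has been deleted.
Brown and Kelly finished the boundary-Wecken classification of surfaces
by showing that the minimum number of fixed points of a
boundary-preserving map of $X$ exceeds the relative Nielsen number by at
most one. We give a short, elementary proof. A comparison of two words
in a free group shows that a map essential on both boundary circles can
be deformed either into one of these circles or to one of eight
isometries. All other maps are handled by a single formula on a collar.

\medskip\noindent
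{\bf AMS Classification}\quad 55M20; 57N05, 20E05

\noindent
{\bf Keywords}\quad Relative Nielsen number, boundary-Wecken, punctured
M\"obius band, square in a free group
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Nielsen number $N(f)$ of a self-map $f$ counts its essential fixed
point classes, and so bounds from below the number of fixed points of
every map homotopic to $f$. By work of Wecken \cite{w}, the bound is
attained on compact manifolds of dimension at least three. By work of
Jiang \cite{j}, it can be missed by an arbitrarily large amount on any
surface of negative Euler characteristic.

Schirmer \cite{s} extended the theory to maps of pairs. Suppose that $X$
is a compact connected surface with nonempty boundary, that
$f\colon (X,\partial X)\to(X,\partial X)$ is a map, and that $\bar f$ is
the induced self-map of $\partial X$. The \emph{relative Nielsen number}
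$N_\partial(f)$ is obtained from $N(\bar f)$ by adding one for each
essential class of $f$ that contains no essential class of $\bar f$. If
$MF_\partial[f]$ is the least number of fixed points in the homotopy
class of $f$ as a map of pairs, then
\[
 N(\bar f)\le N_\partial(f)\le MF_\partial[f].
\]
According as the supremum of $MF_\partial[f]-N_\partial(f)$ over all $f$
is zero, positive and finite, or infinite, $X$ is called
\emph{boundary-Wecken}, \emph{almost boundary-Wecken}, or \emph{totally
non-boundary-Wecken}.

Our aim is a simple proof of the following result. Its last assertion is
the main theorem of Brown and Kelly \cite[Theorem 2]{bk}.

\begin{theorem}\label{main}
Let $X$ be a M\"obius band with an open disc deleted. Every map
$f\colon (X,\partial X)\to(X,\partial X)$ is homotopic, as a map of
pairs, to one with exactly $N(\bar f)$ fixed points on $\partial X$ and
at most one in the interior. In particular,
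$MF_\partial[f]-N_\partial(f)\le 1$.
\end{theorem}

As explained in \cite{bk}, this inequality was the only part of the next
theorem left open by earlier papers.

\begin{theorem}[Boundary-Wecken classification]
Among compact connected surfaces with nonempty boundary:

{\rm(a)} the disc, the annulus and the M\"obius band are boundary-Wecken;

{\rm(b)} the disc with two holes and the M\"obius band with one hole are
almost boundary-Wecken, the largest value of
$MF_\partial[f]-N_\partial(f)$ being $1$;

{\rm(c)} the rest are totally non-boundary-Wecken.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives the upper bound for the M\"obius band with one
hole. Everything else is quoted from the same sources as in \cite{bk}:
part (a) and the other upper bound in (b) from \cite{bs}, the examples
attaining the two bounds from \cite{k1,k2}, and part (c) from
\cite{bs,k1,k2,n}.
\end{proof}

From now on $X$ is the surface of Theorem \ref{main}, with boundary
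circles $C_1,C_2$, and $f_i=f|C_i$. In the terminology of \cite{bk}, $f$
is \emph{boundary essential}, \emph{boundary semi-essential} or
\emph{boundary inessential} when two, one or none of the $f_i$ are
essential.

The proof in \cite{bk}, the only earlier one known to us, classifies the
arcs and simple closed curves in $X$ and then analyzes the preimages of
the attaching arcs of two handles. For boundary essential maps it also
invokes Edmonds' factorization of surface maps through branched coverings
\cite{e,sk}, and the theorem of Jiang and Guo \cite{jg} on fixed points
of surface homeomorphisms, which rests on the Nielsen--Thurston
classification. We use none of this. Instead we observe that the product
of the two boundary loops is a square in the free group $\pi_1(X)$, so
that its image under $f$ is a square too, and we compare the two halves
of that square.

Several ideas are borrowed. The alternative that a boundary essential map
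deforms to a homeomorphism or into a boundary circle is in \cite{bk}. So
are the symmetry exchanging $C_1$ and $C_2$, and the device of mapping an
annulus along a path (``annulus extension''). Our eight isometries
represent the mapping class group of $X$, known to be dihedral of order
eight \cite{ko}, though we do not need this fact. The comparison of
overlapping words is a classical method, familiar from Lyndon and
Sch\"utzenberger \cite{ls}.

Section 1 describes a model of $X$ and proves the two lemmas on which the
argument depends. Theorem \ref{main} is proved in Section 2 for boundary
inessential and semi-essential maps together, and in Section 3 for
boundary essential maps. In Section 4 we read off the cases of equality
found in \cite{bk}.

\section{Boundary words}

\noindent{\bf Notation}\quad
Give the projective plane its round metric and homogeneous coordinates
$[u_1:u_2:u_3]$. The lines $u_2=0$ and $u_1=0$ form a figure eight $G$
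with vertex $o=[0:0:1]$. Oriented by increasing $u_1/u_3$ and $u_2/u_3$
respectively, they give free generators $x,y$ of $F=\pi_1(G,o)$. The
complement of $G$ consists of two bigons, with centres $[1:-1:0]$ and
$[1:1:0]$, whose boundaries read $xy$ and $y^{-1}x$. We obtain $X$ by
deleting open round discs of the same small radius about these centres,
and call the resulting circles $C_1$ and $C_2$, in that order.

Radial projection from the centres is a deformation retraction
$\rho\colon X\to G$. The \emph{word} of a path with endpoints in
$\rho^{-1}(o)$ is the class of its projection in $F$. Two such paths with
the same endpoints are homotopic exactly when their words are equal.

Each $C_i$ meets $\rho^{-1}(o)$ in two opposite points. Starting from one
of these four points and going once around the circle at constant speed,
in either direction, we obtain eight loops. Their words are
\[
 xy,\ yx,\ x^{-1}y^{-1},\ y^{-1}x^{-1}\ \text{ on } C_1,\qquad
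 y^{-1}x,\ xy^{-1},\ yx^{-1},\ x^{-1}y\ \text{ on } C_2 .
\]
These \emph{boundary words} are all the products $pq$ of letters
$p,q\in\{x^{\pm1},y^{\pm1}\}$ with $q\ne p^{\pm1}$. Write $c_{pq}$ for
the loop whose word is $pq$.

The eight signed permutations of $u_1,u_2$ act on $X$ as isometries
commuting with $\rho$. We call them \emph{symmetries}. For each boundary
word $pq$, exactly one symmetry induces $x\mapsto p$, $y\mapsto q$.

Finally, put $c_1=c_{xy}$ and $c_2=c_{y^{-1}x}$, let $\tau$ be the arc in
$\rho^{-1}(o)$ from the base point of $c_1$ to that of $c_2$, and set
\[
 B=C_1\cup\tau\cup C_2,\qquad \beta=c_1\,\tau\,c_2\,\tau^{-1}.
\]
The word of $\beta$ is $xy\cdot y^{-1}x=x^2$.

Homotopies of paths will keep endpoints fixed, and homotopies of
self-maps of $X$ will preserve the boundary. We use the homotopy
extension property without comment. We also use that a self-map of a
circle of degree $d$ has Nielsen number $|1-d|$ and is homotopic to a map
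with exactly that many fixed points.

\begin{lemma}\label{extend}
{\rm(a)} If two self-maps of $X$ agree on $\partial X$ and take $\tau$ to
homotopic paths, then they are homotopic relative to $\partial X$.

{\rm(b)} If $k$ maps $B$ into a boundary circle $C$ and the loop $k\beta$
is a square in $\pi_1(X)$, then $k$ extends to a map $X\to C$.
\end{lemma}

\begin{proof}
Let $Y$ be $X$ or $C$, and let $k\colon B\to Y$ be a map. Since $Y$ is
aspherical and $B$ is connected, the extensions of $k$ to $X$, up to
homotopy relative to $B$, correspond to the homomorphisms
$\pi_1(X)\to\pi_1(Y)$ that induce $k_*$ on $\pi_1(B)$. The generators
$c_1$ and $\tau c_2\tau^{-1}$ of $\pi_1(B)$ have words $b_1=xy$ and
$b_2=y^{-1}x$, and
\[
 \pi_1(X)\cong F=\langle\, b_1,b_2,x \mid b_1b_2=x^2\,\rangle .
\]
So these homomorphisms correspond to the square roots of $[k\beta]$ in
$\pi_1(Y)$.

For (a), make the two maps agree on $B$ and use the uniqueness of square
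roots in a free group. For (b), the exponent sum of $x$ is even in a
square and is $\pm1$ in a boundary word. Hence $k\beta$ goes around $C$
an even number of times, and is a square in $\pi_1(C)$.
\end{proof}

\begin{lemma}\label{words}
Let $pq$ and $rs$ be boundary words, let $m,n\ge1$, and let $g$ be a
reduced word, possibly empty.

{\rm(a)} If $W=(pq)^m g\,(rs)^n g^{-1}$ is cyclically reduced as written
and is a square in $F$, then $g=1$ and $rs=pq$.

{\rm(b)} If $(pq)^m(q^{-1}p)^n$ is a square in $F$, then $m=n=1$.
\end{lemma}

\begin{proof}
A cyclically reduced word that is a square has the form $SS$ letter for
letter. Written around a circle, it is therefore invariant under a half
turn.

(a) Put $U=(pq)^m$ and $V=(rs)^n$. Exchanging $(U,g)$ with $(V,g^{-1})$
permutes $W$ cyclically, so we may assume $m\ge n$. Cut $U=U_1U_2$ and
$V=V_1V_2$ into halves, of lengths $m$ and $n$ respectively. The half
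turn gives the letter-for-letter equality
\[
 U_2\,g\,V_1=V_2\,g^{-1}\,U_1 .
\]
Suppose that $g$ has length $l>0$. If $m<n+l$, the displayed copies of
$g$ and $g^{-1}$ overlap: the first $n+l-m$ letters of $g$ are the last
$n+l-m$ letters of $g^{-1}$. They form a nonempty reduced word equal to
its own inverse, which is impossible. If $m\ge n+l$, then $g^{-1}$ is a
subword of $U_2$ and $g$ is a subword of $U_1$. This too is impossible,
since $U$ does not contain a letter together with its inverse. Thus
$g=1$.

Now $(pq)^m(rs)^n=SS$ has $m+n$ letters $x^{\pm1}$, so $m+n$ is even.
Then $S$ is an initial segment of $(pq)^m$ of even length $m+n$, and ends
in $pq$. It also ends in $rs$, so $rs=pq$.

(b) The product equals the cyclically reduced word
$(pq)^{m-1}p\cdot p(q^{-1}p)^{n-1}$. Around the circle there are exactly
two places where $p$ follows $p$: at the dot, and where the ends meet.
The half turn must exchange them, so $(pq)^{m-1}p=p(q^{-1}p)^{n-1}$. The
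left side contains no $q^{-1}$ and the right side no $q$. Hence $m=n=1$.
\end{proof}

\section{Boundary inessential and semi-essential maps}

Conjugation by the symmetry $u_2\mapsto-u_2$ exchanges the roles of $C_1$
and $C_2$. So the next result proves Theorem \ref{main} for every map
that is not boundary essential.

\begin{theorem}\label{collar}
If $f_2$ is inessential, then $f$ is homotopic to a map with $N(\bar f)$
fixed points on $\partial X$ and at most one in the interior. If also
$f(C_1)\subseteq C_1$, this map has no fixed point in the interior.
\end{theorem}

\begin{proof}
We may assume that $f_2$ is constant and that $\bar f$ has exactly
$N(\bar f)$ fixed points. Let $C$ be the boundary circle containing
$f(C_1)$. Define $k\colon B\to C$ to be $f$ on $C_1$ and constant on
$\tau\cup C_2$. In $X$ the loop $k\beta$ is homotopic to $f\beta$, which
is a square, so $k$ extends to $k\colon X\to C$ by Lemma \ref{extend}(b).
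Let $A$ be a thin round collar of $C_2$. Precomposing $k$ with a radial
collapse of $A$ onto $C_2$, we make $k$ constant on $\tau\cup A$.

Let $h\colon X\to[0,1]$ be the collar coordinate, equal to $1$ on $C_2$
and extended by $0$ outside $A$. Since $X$ deformation retracts radially
onto $h^{-1}(0)$, the path $f\tau$ is homotopic to a path
$\gamma\colon[0,1]\to X$ such that $h\gamma$ is zero on
$[\frac13,\frac23]$ and affine on each of the other two thirds. Define
\[
 f'(z)=\begin{cases} k(z) & \text{if } h(z)=0,\\
                     \gamma(h(z)) & \text{if } z\in A.\end{cases}
\]
The two formulas agree where both apply, because $k(A)=\{\gamma(0)\}$.
Also $f'=f$ on $\partial X$, and $f'\tau$ is homotopic to $f\tau$. By
Lemma \ref{extend}(a), $f'$ is homotopic to $f$.

Let $z$ be an interior fixed point of $f'$ and put $t=h(z)$. As $k$ takes
its values in $\partial X$, we have $0<t<1$. Hence $z=\gamma(t)$ and
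$h\gamma(t)=t$. But $h\gamma(t)$ is $0$ on the middle third, and is $0$
or $3t-2<t$ on the last third. On the first third it is $0$ if $C=C_1$
and $1-3t$ if $C=C_2$. Therefore $C=C_2$ and $z=\gamma(\frac14)$.
\end{proof}

\section{Boundary essential maps}

\begin{theorem}\label{rigid}
A boundary essential map $f$ is homotopic either to a map of $X$ into one
boundary circle or to a symmetry.
\end{theorem}

\begin{proof}
After a homotopy, $fc_1=c_{pq}^{\,m}$ and $fc_2=c_{rs}^{\,n}$, traversed
at constant speed, for some boundary words $pq,rs$ and some $m,n\ge1$.
Let $g$ be the reduced word of $f\tau$. Among the maps of this form in
the homotopy class, take $f$ to be one for which $g$ is shortest. The
word of $f\beta$ is
\[
 W=(pq)^m g\,(rs)^n g^{-1},
\]
and it is a square because $\beta$ is.

We can deform either $f_i$ by rotating its values through half a turn, in
either direction. This drags an endpoint of $f\tau$ along half of a
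boundary circle, and has the effect
\begin{align}
 (pq,\ g)&\longmapsto (qp,\ p^{-1}g)\ \text{ or }\ (qp,\ qg)
   &&\text{for } f_1,\label{left}\\
 (g,\ rs)&\longmapsto (gr,\ sr)\ \text{ or }\ (gs^{-1},\ sr)
   &&\text{for } f_2.\label{right}
\end{align}
By minimality, $g$ does not begin with $p$ or $q^{-1}$ and does not end
with $r^{-1}$ or $s$. If $g\ne1$, then $W$ is cyclically reduced as
written, contrary to Lemma \ref{words}(a). So $g=1$.

If $W=(pq)^m(rs)^n$ is cyclically reduced, the same lemma gives $rs=pq$.
Otherwise $r=q^{-1}$ or $s=p^{-1}$. If $s=p^{-1}$, the first move in
\eqref{left} and the second in \eqref{right} together replace $pq,rs$ by
$qp,\,p^{-1}r$ and leave $g=1$. So we may assume that $r=q^{-1}$, and
then $s=p^{\pm1}$. Two cases remain.

Suppose that $rs=(pq)^{\pm1}$. Then $c_{rs}=c_{pq}^{\pm1}$, so $f$ maps
$\partial X$ into a single circle $C$, and $f\tau$ is a null-homotopic
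loop. Make $f\tau$ constant. By Lemma \ref{extend}, $f|B$ extends to a
map $X\to C$, and that map is homotopic to $f$.

Suppose that $rs=q^{-1}p$. Then $m=n=1$ by Lemma \ref{words}(b). The
symmetry $\sigma$ inducing $x\mapsto p$, $y\mapsto q$ takes $c_1$ to
$c_{pq}$ and $c_2$ to $c_{q^{-1}p}$, so it agrees with $f$ on
$\partial X$. Both $\sigma\tau$ and $f\tau$ have trivial word. By Lemma
\ref{extend}(a), $f$ is homotopic to $\sigma$.
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{essential}
A boundary essential map $f$ is homotopic to a map with $N(\bar f)$ fixed
points on $\partial X$ and at most one in the interior.
\end{theorem}

\begin{proof}
If $f$ maps $X$ into a boundary circle $C$, deform it through maps into
$C$ until $f|C$ has $N(f|C)=N(\bar f)$ fixed points. It has no others. By
Theorem \ref{rigid}, it remains to treat a symmetry $\sigma$.

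Let $\phi_t$ be the flow of a smooth vector field $\xi$ on $X$ tangent to
$\partial X$. For small $t>0$, the fixed points of $\phi_t$ are just the
zeros of $\xi$. To recall the reason (compare \cite{y}), embed $X$ in a
Euclidean space and let $K$ be a Lipschitz constant for $\xi$. On a
closed orbit of period $T$ and maximal speed $M>0$, the velocities have
mean zero and differ from each other by at most $KMT$. Thus $M\le KMT$,
that is, $T\ge1/K$.

If $\sigma$ is the identity, choose $\xi$ tangent to $\partial X$ and
nonzero there, with finitely many zeros, and merge these zeros into one
inside an interior disc. Then $\phi_t$, for small $t>0$, is the required
map.

Now suppose that $\sigma$ is not the identity. It fixes none of the loops
$c_{pq}$, so on an invariant boundary circle it is a nontrivial rotation
or a reflection. Hence it has exactly $N(\bar\sigma)$ fixed points on
$\partial X$. Changing the sign of its matrix if necessary, we see that
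$\sigma$ is induced by a rotation of the sphere. Let $e$ be the point of
the projective plane given by the axis. The rotations about this axis are
generated by a $\sigma$-invariant vector field on the projective plane
that vanishes only at $e$. Let $\xi$ be the product of that field with a
smooth $\sigma$-invariant function on $X$ vanishing exactly on
$\partial X$.

The map $\sigma\phi_t$ is homotopic to $\sigma$ and agrees with it on
$\partial X$. Since $\sigma$ commutes with $\phi_t$ and $\sigma^4$ is the
identity,
\[
 (\sigma\phi_t)^4=\phi_{4t}.
\]
For small $t>0$, every fixed point of $\sigma\phi_t$ is therefore a zero
of $\xi$, and the only possible one in the interior is $e$.
\end{proof}

\section{Cases of equality}

To finish, we note that the same constructions recover the finer
information in \cite[Theorems 7--11]{bk}.

\begin{theorem}
We have $MF_\partial[f]=N_\partial(f)$, except possibly when $f$ maps
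$\partial X$ into a single boundary circle, is inessential on that
circle, and is essential on the other.
\end{theorem}

\begin{proof}
There is nothing to prove if our construction leaves no interior fixed
point. If it leaves one, it suffices to show that
$N_\partial(f)>N(\bar f)$.

In Theorem \ref{collar}, a point is left only if $f(C_1)\subseteq C_2$.
Suppose that also $f(C_2)\subseteq C_2$. Then either $f$ is exceptional,
or $f_1$ is inessential and exchanging the two circles gives a
construction that leaves no point. Suppose instead that
$f(C_2)\subseteq C_1$. Then $N(\bar f)=0$, and $f_*$ has zero diagonal in
the basis $[C_1],[C_2]$ of $H_1(X;\mathbb Q)$. The Lefschetz number is
$1$, so $N_\partial(f)\ge1$.

In Theorem \ref{essential}, a point is left only for a symmetry $\sigma$.
The identity has $N(\bar\sigma)=0$ and Lefschetz number $-1$. For any
other $\sigma$ the point is $e$, an isolated fixed point of $\sigma$ of
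index $1$. The rotation of the sphere gives a lift of $\sigma$ to a
double cover of $X$ that fixes exactly the two points over $e$. By path
lifting, no other fixed point of $\sigma$ is Nielsen equivalent to $e$.
So $\{e\}$ is an essential class disjoint from $\partial X$.
\end{proof}

Kelly's example \cite{k2} shows that the exception cannot be removed.

\end{document}
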